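\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{The covariant action of strong gauge fields and its instanton bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariant action $W$, defined by the proper time integral of the evolution kernel, was previously studied order by order in the curvatures. We bound the complete action of the Dirac operator in flat four-dimensional space. The gauge field may have any compact gauge group and any strength, and it may support zero modes. If its Yang-Mills action is $S$, the part of $-W$ accumulated between the lengths $l$ and $L$ is at most $(S/8\pi^2)(\ell+C\ell^{47/48})$, where $\ell=\ln(L^2/l^2)\ge1$ and $C$ is an absolute constant. The leading coefficient is optimal. It equals $3/2$ of the perturbative coefficient and is approached by small instantons. Consequently, the regularized determinant of a fermion of mass $m$ is at least $(ml)^{S/8\pi^2}$, up to a factor of lower order.
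\end{abstract}

\maketitle

\section{Field theory beyond the curvature expansion}

An action of physical fields has to make sense for fields that are not weak. Gusev \cite{Gusev} defined the covariant action as the proper time integral of the evolution (heat) kernel, starting from a finite value $l^2$. Using the covariant perturbation theory \cite{CPT}, he concluded that this action is finite at each order in the curvatures. He also obtained its second order form factors for $-\Box l^2\ll1$.

A statement about each order does not control the complete action. In an instanton field the Dirac operator has a zero mode \cite{BPST,tHooft}, and the integral diverges at large proper times. The question that makes sense for all fields is therefore how fast the action can grow with the range of proper times. We answer it for the gauge field sector. The maximal rate of growth is the classical action, measured in units of the instanton action.

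The closest earlier work on general fields is due to Fry. He bounded the two-dimensional Abelian determinant from below \cite{FryReview} and studied the strong field limit in four-dimensional electrodynamics \cite{FryStability,FryEW}. The separation of a scalar term and a spin term, and the use of the Cwikel-Lieb-Rozenblum (CLR) inequality for the latter, appear in \cite{FryStability}. That paper treats static fields without zero modes and relies on two stated assumptions. In non-Abelian theory the determinant is known for special backgrounds, notably the instanton at arbitrary mass \cite{DHLM}. Sharp conditions for the existence of an Abelian zero mode were found in \cite{FrankLoss,WangZhang}. Inequalities of the CLR type were applied to non-Abelian fields in \cite{GKS,RSS}. We know of no earlier lower bound on the four-dimensional determinant that holds for general non-Abelian fields and has the optimal power of the mass.

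Section \ref{kernel} states the result and proves a preliminary bound with a crude constant. Section \ref{action} obtains the optimal coefficient, and Section \ref{scale} shows that it cannot be lowered. Appendices \ref{cube}--\ref{slow} prove three estimates used on the way.

\section{Evolution kernel at arbitrary field strength}\label{kernel}

Let $\nabla=\partial+A$ be a smooth unitary connection on $\mathbb R^4\times\mathbb C^N$. We assume that $F_{jk}=[\nabla_j,\nabla_k]$ is bounded and square integrable. With $F^\pm$ its self-dual and anti-self-dual parts, put
\begin{equation}
q_\pm=\frac1{16\pi^2}\int\tr F^{\pm\dagger}_{jk}F^\pm_{jk}\,d^4x,\qquad
q=q_++q_-=\frac{S}{8\pi^2}.
\end{equation}
The basic instanton has $q=1$.

Let $\sigma_j$ be the unit quaternions, written as $2\times2$ matrices, and let $\bar\sigma_j=\sigma_j^\dagger$. Spinors of positive chirality are $N\times2$ matrices, and the chiral Dirac operator is $Q\psi=\nabla_j\psi\,\sigma_j$. Then
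\begin{equation}
H\equiv Q^\dagger Q=H_0-E\ge0,\qquad H_0=-\nabla_j\nabla_j,\qquad
E\psi=-\tfrac12F_{jk}\psi\,\sigma_j\bar\sigma_k .
\end{equation}
The potential $E$ is Hermitian and has zero trace over the spin index. For a Hermitian matrix function $V$ we write
\begin{equation}
\mathfrak q(V)=\frac1{32\pi^2}\int\tr V^2\,d^4x,\qquad\text{so that}\qquad \mathfrak q(E)=q_+ .
\end{equation}
Reversing the orientation gives the operator of negative chirality. The evolution kernel $K(s)$ is the direct sum of the two semigroups $e^{-sH}$.

We subtract the field independent term of the kernel, and define the action with an infrared length $L$ or with a mass $m$:
\begin{gather}
Z(s)=\int\Big[\tr K(s|x,x)-\frac{4N}{(4\pi s)^2}\Big]d^4x,\\
-W(l,L)=\int_{l^2}^{L^2}\frac{ds}{s}\,Z(s),\qquad
-W_m(l)=\int_{l^2}^{\infty}\frac{ds}{s}\,e^{-sm^2}Z(s).
\end{gather}
Formally, the gauge field part of the action of \cite{Gusev} is $W(l,\infty)$. Throughout, $C$ denotes absolute constants, independent of the field and of $N$.

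\medskip
\noindent{\bf Theorem.} {\em For every such gauge field, $Z(s)\le250\,q$ for all $s>0$, and
\begin{equation}\label{main}
-W(l,L)\le q\,\big(\ell+C\ell^{47/48}\big),\qquad \ell=\ln(L^2/l^2)\ge1 .
\end{equation}
The same bound holds for $-W_m(l)$ with $L=1/m$. In neither bound can the coefficient of $\ell$ be lowered.}
\medskip

We use the diamagnetic inequality \cite{HSU} (see also \cite{RSS}): the matrix norm of the kernel $e^{-sH_0}(x,y)$ is at most the free kernel $k_s(x-y)$. Denote the operator norm by $\|\cdot\|$ and the Hilbert-Schmidt norm by $\|\cdot\|_2$. If $u(\lambda)$ and $v(\lambda)$ are Laplace transforms of nonnegative functions, kernel domination and the Cauchy-Schwarz inequality give
\begin{align}
\|Vu(H_0)\|_2^2&\le2\,\mathfrak q(V)\int_0^\infty\lambda u^2\,d\lambda,\label{d1}\\
|\Tr Vu(H_0)V'v(H_0)|&\le2\sqrt{\mathfrak q(V)\mathfrak q(V')}\int_0^\infty\lambda uv\,d\lambda .\label{d2}
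\end{align}
In (\ref{d2}) the square root may be replaced by $\|V'\|\int\tr|V|\,d^4x/32\pi^2$.

The trace splits into two spin terms and a scalar term,
\begin{equation}\label{split}
Z=Z_++Z_--4Y,\qquad Z_+(s)=\int\tr\big(e^{-sH}-e^{-sH_0}\big)(x,x)\,d^4x .
\end{equation}
Here $Y$ is the integral of $Nk_s(0)$ minus the colour trace of $e^{s\nabla^2}(x,x)$. Diamagnetism gives $Y\ge0$. If $Y$ is infinite, the bounds hold trivially. It is thus enough to bound $Z_+$ in terms of $q_+$, and {\em until the end of Section \ref{action}, and in Appendices \ref{count} and \ref{slow}, we write $q$ for $q_+$}.

Apply Duhamel's formula twice. The term linear in $E$ has zero spin trace at each point. The remaining integrals converge absolutely, because $e^{-sH}$ is dominated by $e^{s\|E\|}k_s$. Hence
\begin{equation}
Z_+(s)=s^2\int_0^1(1-t)\Tr\big(e^{-tsH}Ee^{-(1-t)sH_0}E\big)\,dt .
\end{equation}
Introduce the positive measure $\nu(I\times I')=\|1_I(H)E1_{I'}(H_0)\|_2^2$, and let $\eta$ be the image of $(1-t)\,dt\,d\nu(\lambda,\lambda')$ under $y=t\lambda+(1-t)\lambda'$. This is Koplienko's construction \cite{Koplienko}. It gives
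\begin{equation}\label{eta}
Z_+(s)=s^2\int_{y\ge0}e^{-sy}\,d\eta(y)\ge0 .
\end{equation}

For $\mu>0$ define
\begin{equation}
G=\frac1{H_0+\mu},\qquad\Gamma_0=\mu G,\qquad\Gamma=\frac{\mu}{H+\mu},\qquad
\gamma=\Gamma-\Gamma_0=\Gamma EG .
\end{equation}
Both $\Gamma$ and $\Gamma_0$ lie between $0$ and $1$, so $\|\gamma\|\le1$. The Laplace transform of the spin term is
\begin{equation}\label{D}
D(\mu)\equiv\mu\int_0^\infty e^{-\mu s}Z_+(s)\,ds=\int\frac{2\mu\,d\eta(y)}{(y+\mu)^3}=\|\Gamma^{1/2}EG\|_2^2 .
\end{equation}

Put $\mathcal K=G^{1/2}EG^{1/2}$. Then $D=\Tr\Gamma_0\mathcal K^2(1-\mathcal K)^{-1}$, and $H\ge0$ means $1-\mathcal K\ge\Gamma_0$. Each eigenvector of $\mathcal K$ with eigenvalue above $1/2$ therefore contributes at most $1$ to $D$. By Appendix \ref{count} there are at most $131q$ of them. The rest of the spectrum contributes at most $2\Tr\Gamma_0\mathcal K^2\le2q$, by (\ref{d2}). Thus
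\begin{equation}\label{crude}
\|\gamma\|_2^2\le D(\mu)\le133\,q .
\end{equation}
Since $(1+x)^3e^{-x}\le27e^{-2}$ for $x\ge0$, comparison of (\ref{eta}) with (\ref{D}) yields
\begin{equation}\label{crudeZ}
0\le Z_+(s)\le\tfrac{27}{2}e^{-2}D(1/s)\le250\,q .
\end{equation}
This proves the first assertion of the theorem.

\section{Covariant action: weak and strong terms}\label{action}

At the scale $\mu$, the weak part of the field acts as in the second order of perturbation theory. The strong part acts through low modes of the Dirac operator. We show that, on average over $\ln\mu$, each part contributes at most its own share of the classical action.

Fix a small $\varepsilon>0$, and put $\delta=\varepsilon^8$ and $\ell_0=\delta^{-4}$. Consider a window $[\mu_0,\mu_1]$ with $\ln(\mu_1/\mu_0)=\ell_0$. Angular brackets will denote the average over $\ln\mu$ in this window.

At each point of space, split the matrix $E$ according to the moduli of its eigenvalues:
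\begin{equation}
E_w=E\,1(|E|\le\delta\mu_0),\qquad E_v=E\,1(|E|>\mu_1/\delta),\qquad E_i=E-E_w-E_v .
\end{equation}
These are the weak, very strong and intermediate parts. The strong part is $E_s=E_i+E_v$. We write $q_w,q_s,q_i$ for the corresponding values of $\mathfrak q$, so that $q_w+q_s=q$.

{\em The weak term.} For $V=E_w$ or $V=E_s$,
\begin{equation}\label{cross}
\Tr GV\Gamma E_wG=\Tr V\Gamma_0E_wG^2+\Tr\gamma E_wG^2V .
\end{equation}
By (\ref{d1}) and (\ref{crude}), the last trace has modulus at most $\|\gamma\|_2\,\delta\mu\,\|G^2V\|_2\le C\delta q$.

For the first trace on the right we use (\ref{d2}), with $\int\lambda\mu(\lambda+\mu)^{-3}d\lambda=1/2$. The potential $V=E_w$ gives at most $q_w$, and $V=E_i$ gives at most $\sqrt{qq_i}$. The potential $V=E_v$ gives at most $\delta^2q$, by the second form of (\ref{d2}) and the inequality $|E_v|\le\delta E_v^2/\mu_1$.

Expanding the square in (\ref{D}), we obtain
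\begin{equation}\label{weak}
D\le q_w+D_s+C\big(\delta q+\sqrt{qq_i}\big),\qquad D_s\equiv\|\Gamma^{1/2}E_sG\|_2^2 .
\end{equation}
The triangle inequality, with (\ref{crude}) and (\ref{cross}), also gives $D_s\le Cq$.

{\em The strong term.} Put $T=\Gamma E_sG=\gamma-\Gamma E_wG$, so that $\|T\|\le1+\delta$. The identity $\Gamma=\Gamma^2+\Gamma H\Gamma/\mu$ gives
\begin{equation}\label{Ds}
D_s=\|T\|_2^2+\tau,\qquad\tau\equiv\mu^{-1}\|QT\|_2^2 .
\end{equation}
Appendix \ref{slow} proves that
\begin{equation}\label{tau}
\langle\tau\rangle\le C\big(\delta q+\sqrt{qq_i}\big).
\end{equation}
When $q_i$ is small, the range of $T$ therefore consists mostly of approximate zero modes. We now confine these modes to cubes and count them.

We have $[H_0,x_j]=-2\nabla_j$ and $[H,x_j]=Q^\dagger[Q,x_j]+[Q^\dagger,x_j]Q$. The two commutators on the right of the second formula are constant unitary matrices. Further,
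\begin{equation}
[x_j,T]=\mu^{-1}\Gamma[H,x_j]T-2T\nabla_jG .
\end{equation}
Since $\|\Gamma Q^\dagger\|\le\sqrt\mu/2$ and $\|\nabla_jG\|\le1/(2\sqrt\mu)$, it follows that
\begin{equation}\label{local}
\iint|x-y|^2\,|T(x,y)|^2\,d^4x\,d^4y\le CD_s/\mu\le Cq/\mu .
\end{equation}
The unbounded $x_j$ is handled by smooth bounded truncations and Fatou's lemma.

Tile $\mathbb R^4$ by cubes $B_a$ of side $R=\varepsilon^{-3}\mu^{-1/2}$, with indicator functions $1_a$. Put $b=\varepsilon R$, and let $B_a^*$ be the concentric open cube of side $R+4b$. By averaging over translations, we can place the grid so that
\begin{equation}\label{grid}
\sum_a\mathfrak q(E_s1_{B_a^*})\le(1+4\varepsilon)^4q_s .
\end{equation}
Choose smooth functions $0\le\chi_a\le1$, compactly supported in $B_a^*$, which equal $1$ within distance $b$ of $B_a$ and satisfy $|\partial\chi_a|\le C/b$. Put $T_a=\chi_aT1_a$.

By (\ref{local}), the part of the kernel of $T$ with $|x-y|\ge b$ has squared norm at most $Cq/(b^2\mu)=C\varepsilon^4q$. Therefore
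\begin{equation}\label{pieces}
\|T\|_2^2\le\sum_a\|T_a\|_2^2+C\varepsilon^4q,\qquad
\sum_a\|QT_a\|_2^2\le2\mu\tau+Cb^{-2}\varepsilon^4q .
\end{equation}

Let $n_a$ be the number of Dirichlet eigenvalues of $H$ in $B_a^*$ below $\lambda=\varepsilon/R^2$. The range of $T_a$ lies in the Dirichlet form domain. Projecting it onto these eigenfunctions and onto their orthogonal complement gives
\begin{equation}\label{proj}
\|T_a\|_2^2\le(1+\delta)^2n_a+\lambda^{-1}\|QT_a\|_2^2 .
\end{equation}
We have $\lambda R^2=\varepsilon$ and $\|E_w\|R^2\le\varepsilon^2$. For $\varepsilon$ below an absolute constant, inequality (\ref{box}) of Appendix \ref{cube} then gives
\begin{equation}\label{na}
n_a\le(1+C\varepsilon)\,\mathfrak q(E_s1_{B_a^*}).
\end{equation}
Combining (\ref{Ds}) with (\ref{grid})--(\ref{na}), we find
\begin{equation}\label{strong}
D_s\le q_s+C\varepsilon q+C\varepsilon^{-7}\tau .
\end{equation}

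{\em The sum over scales.} Insert (\ref{strong}) and (\ref{tau}) in (\ref{weak}), and use $2\varepsilon^{-7}\sqrt{qq_i}\le\varepsilon q+\varepsilon^{-15}q_i$. The result is
\begin{equation}
\langle D\rangle\le q+C\varepsilon q+C\varepsilon^{-15}q_i .
\end{equation}

Divide $[L^{-2},l^{-2}]$ into consecutive windows. At most one incomplete window remains, and on it we use (\ref{crude}). Since $\ln(1/\delta)<\ell_0$, a given eigenvalue of $E(x)$ is intermediate for at most three windows. The sum of $q_i$ over the windows is thus at most $3q$. With $\ell_0=\varepsilon^{-32}$, this gives
\begin{equation}\label{Dint}
\int_{L^{-2}}^{l^{-2}}D(\mu)\,\frac{d\mu}\mu\le q\,\big(\ell+C\varepsilon\ell+C\varepsilon^{-47}\big).
\end{equation}
For $\ell$ above an absolute constant we take $\varepsilon=\ell^{-1/48}$. For smaller $\ell\ge1$, the estimate (\ref{crude}) suffices.

By (\ref{D}), the left side of (\ref{Dint}) equals $\int Z_+(s)\,(e^{-s/L^2}-e^{-s/l^2})\,ds/s$. The weight in this integral differs from the indicator of $[l^2,L^2]$ by a function whose norm in $L^1(ds/s)$ is at most $C$. By (\ref{crudeZ}), changing the weight costs at most $Cq$.

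Adding the two chiralities and using $Y\ge0$ proves (\ref{main}). The bound for $W_m$ follows too, because $Z_\pm\ge0$ and the range $s>1/m^2$ contributes at most $Cq$ by (\ref{crudeZ}).

\section{The physical scale and the instanton action}\label{scale}

Take the $SU(2)$ instanton of size $\rho$ \cite{BPST}. It has $q_+=1$ and $q_-=0$, so $Z_-=0$. The functions $Z_+$ and $Y$ depend only on $s/\rho^2$. We examine them as this ratio tends to infinity.

The operator $H$ has a normalized zero mode $\psi_0$ \cite{tHooft}, for which $E\psi_0=H_0\psi_0$. Let $p$ be the spectral measure of $\psi_0$ with respect to $H_0$. It has no atom at zero, since $H_0$ has no zero modes. Keeping only the contribution of $\psi_0$ to the positive measure $\nu$, we obtain
\begin{equation}
Z_+(s)\ge\int\big[1-(1+s\lambda)e^{-s\lambda}\big]\,dp(\lambda)\longrightarrow1 .
\end{equation}

For the scalar term, fix $s=1$ and let $\rho\to0$. Outside a fixed ball of radius $r$, the potential in the singular gauge is $O(\rho^2|x|^{-3})$, with corresponding bounds on its derivatives. Cut it off smoothly inside the ball, and call the result $A'$.

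By the Feynman-Kac formula, the values of $Y$ for the instanton and for $A'$ differ by at most $2N$ times the total weight of the Brownian loops that meet the ball. This weight is finite and independent of $\rho$. It tends to zero with $r$, because Brownian paths in four dimensions do not hit points. In the Dyson series for $A'$ the first order has zero colour trace, and the remainder is $O(\rho^4)$ at fixed $r$. Hence $Y\to0$.

For any fixed $l$, $L$ and $m$ we conclude that
\begin{equation}
\liminf_{\rho\to0}\big[-W(l,L)\big]\ge\ell,\qquad
\liminf_{\rho\to0}\big[-W_m(l)\big]\ge\int_{l^2}^\infty e^{-sm^2}\frac{ds}s .
\end{equation}
The last integral is $\ln(1/m^2l^2)+O(1)$ for $ml\le1$. The coefficient of $\ell$ is therefore optimal in both bounds, which completes the proof of the theorem. The same example gives $W(l,\infty)=-\infty$.

The proper time regularized determinant of $\gamma^j\nabla_j+m$, divided by its free value, is $\exp(W_m/2)$. In these terms the theorem reads
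\begin{equation}\label{det}
\frac{\det_l(\gamma^j\nabla_j+m)}{\det_l(\gamma^j\partial_j+m)}\ge
(ml)^{S/8\pi^2}\exp\big(-CS\,\ell^{47/48}\big),\qquad \ell=\ln\frac1{m^2l^2}\ge1 .
\end{equation}

\section{Summary}

We have bounded the gauge field part of the covariant action without expanding it in the curvatures.
\begin{itemize}
\item The subtracted trace of the evolution kernel is bounded above by a multiple of the classical action, uniformly in the proper time.
\item Between two scales, $-W$ grows at most as $(S/8\pi^2)\ln(L^2/l^2)$, up to a term of lower order.
\item The error is linear in $S$. Its constant does not depend on the gauge group, the representation, or the derivatives of the field strength.
\item Small instantons attain the leading coefficient.
\item A Dirac fermion suppresses any gauge field by at most one power of $ml$ per instanton unit of action, to leading order in $\ln(1/ml)$.
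\end{itemize}

\section{Discussion}

{\em The second order gives the wrong extremal coefficient.}

For a field that is weak and slowly varying on the scale $L$, the second order of the evolution kernel gives $Z\approx\frac23q$. The spin terms contribute $q$, and the scalar term contributes $-q/3$. A small instanton retains the spin term through its zero mode and loses the scalar term. The theorem shows that no configuration exceeds this enhancement by $3/2$ in the leading logarithm. This includes dense mixtures of instantons and anti-instantons of different sizes.

{\em The value of the physical scale plays no role.}

The bound holds for every $l$. It covers fields that vary on distances much shorter than $l$, where the asymptotic form factors of \cite{Gusev} do not apply. We use only the definition of the action from that paper, and none of its conclusions about the Hubble length, physical units or dimensional regularization.

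{\em The uniform estimate rests on the positivity of the Dirac square.}

Second order remainders of spectral traces are also bounded by the positive density Lieb-Thirring inequalities \cite{FLLS}. In four dimensions those bounds contain the third power of the potential. In (\ref{crude}) this power is absent, because $H\ge0$ limits the contribution of every strongly coupled state to one unit.

{\em Several questions remain open.}

The result concerns flat space, and we make no claim about the gravity terms of the action. It is a lower bound on $W$ only. The exponent $47/48$ comes from convenient choices of parameters and is unlikely to be optimal. We have not proved the stronger inequality $Z_\pm(s)\le q_\pm$ at each proper time, which would remove the error term.

\appendix

\section{Low modes cost classical action}\label{cube}

{\em Let $B$ be an open cube of side $d$, and let $E=E_s+E_w$ with both terms Hermitian. The number $n$ of Dirichlet eigenvalues of $H$ in $B$ below $\lambda$ satisfies}
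\begin{equation}\label{box}
n\,\big[1-C(\lambda+\|E_w\|)\,d^2\big]\le\mathfrak q(E_s1_B).
\end{equation}

We build a connection of higher rank in which the $n$ modes have been removed. Its form is modelled on the Atiyah-Drinfeld-Hitchin-Manin construction and on its inversion by zero modes \cite{ADHM,CG}. Here, however, the field need not be self-dual and the modes need not be exact. Removing bound states in order to obtain a sharp inequality is the idea of the commutation method in one dimension \cite{BL}.

Choose an $n$-dimensional space of smooth spinors, compactly supported in $B$, on which the quadratic form of $H$ is below $\lambda$. Arrange a basis in an $N\times2n$ matrix $\psi$. The $\sigma_j$ act on its spin index and commute with all $n\times n$ matrices. Put $\varrho=\tr_{\rm spin}\psi^\dagger\psi$, normalize the basis by $\int\varrho\,d^4x=\pi^21_n$, and define
\begin{equation}
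f(x)=\frac1{\pi^2}\int\frac{\varrho(y)\,d^4y}{|x-y|^2},\qquad\omega=f^{-1}.
\end{equation}
The matrix $f$ is smooth and positive definite, and $\partial^2f=-4\varrho$. In $B$ we have $\omega\le4d^2$. At infinity $\omega=|x|^2(1+O(|x|^{-1}))$, and this expansion can be differentiated.

Let $\vartheta=\sigma_jdx^j$ and $\bar\vartheta=\bar\sigma_jdx^j$. The orientation is the one in which $\vartheta\wedge\bar\vartheta$ is self-dual, and then $\Omega=\bar\vartheta\wedge\vartheta$ is anti-self-dual. Put
\begin{equation}
\phi=\psi\omega,\qquad U=\partial_k\omega\,\bar\sigma_k,\qquad\alpha=\tfrac12fU\vartheta,\qquad
\mathcal A=\begin{pmatrix}A&\phi\vartheta\\-f\bar\vartheta\phi^\dagger&\alpha\end{pmatrix}.
\end{equation}
Since $\omega\alpha+\alpha^\dagger\omega=d\omega$, the connection $\mathcal A$ is unitary for the metric $1\oplus\omega$ on $\mathbb C^N\oplus\mathbb C^{2n}$.

Its curvature $\mathcal F$ is computed with three quaternion identities. For a one-form $\beta$ and a $2\times2$ matrix $M$,
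\begin{equation}
(\beta\wedge\vartheta)^-=\tfrac14\beta_j\sigma_j\Omega,\qquad
\vartheta\bar\sigma_k\wedge\vartheta=2\,dx^k\wedge\vartheta-\sigma_k\Omega,\qquad
\bar\sigma_jM\sigma_j=2\tr M .
\end{equation}

The first diagonal block is
\begin{equation}\label{F11}
\mathcal F_{11}=F-\psi\,\omega\,\vartheta\wedge\bar\vartheta\,\psi^\dagger,\qquad\text{so that}\qquad\mathcal F_{11}^-=F^- .
\end{equation}
The off-diagonal block is
\begin{equation}
\mathcal F_{12}=(\nabla\phi+\psi\,d\omega)\wedge\vartheta-\tfrac12\psi\,\partial_k\omega\,\sigma_k\Omega,\qquad\text{so that}\qquad
\mathcal F_{12}^-=\tfrac14(Q\psi)\,\omega\,\Omega .
\end{equation}
For the second diagonal block, $df=-f\,d\omega\,f$ gives
\begin{equation}
d\alpha+\alpha\wedge\alpha=\tfrac12f\,\big(dU-d\omega\,fU+Uf\,d\omega\big)\wedge\vartheta-\tfrac14fUfU^\dagger\Omega .
\end{equation}
We have $\partial_jU\sigma_j=\partial^2\omega$ and $\partial_j\omega\,fU\sigma_j=2\,\partial_j\omega f\partial_j\omega-UfU^\dagger$. The anti-self-dual part of $d\alpha+\alpha\wedge\alpha$ is therefore
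\begin{equation}
\tfrac18f\,\big(\partial^2\omega-2\,\partial_j\omega f\partial_j\omega\big)\Omega=-\tfrac18(\partial^2f)\,\omega\,\Omega=\tfrac12\varrho\,\omega\,\Omega .
\end{equation}
The remaining term of this block, $-f\bar\vartheta\phi^\dagger\wedge\phi\vartheta$, has anti-self-dual part $-\frac12\varrho\,\omega\,\Omega$. Hence $\mathcal F_{22}^-=0$.

Only the two off-diagonal blocks change the anti-self-dual action:
\begin{equation}\label{minus}
q_-(\mathcal A)-q_-(A)=\frac3{8\pi^2}\int\tr(Q\psi)\,\omega\,(Q\psi)^\dagger\,d^4x\le C\lambda d^2n .
\end{equation}

Outside $B$ we have $\mathcal A=A\oplus\alpha$. By Stokes' theorem, the change in $q_+-q_-$ is the limit of the Chern-Simons integral of $\alpha$ over large spheres. Compare $\alpha$ with $n$ copies of $\alpha_0=\bar x\vartheta/(1+|x|^2)$, where $\bar x=x^j\bar\sigma_j$. The two connections differ by $O(|x|^{-2})$, and their derivatives by $O(|x|^{-3})$, so the limits agree. The connection $\alpha_0$ is the basic anti-self-dual instanton, with curvature $\Omega/(1+|x|^2)^2$ and unit action. Thus
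\begin{equation}\label{charge}
q_+(\mathcal A)-q_-(\mathcal A)=q_+(A)-q_-(A)-n .
\end{equation}

Let $X$ be the Hermitian potential obtained from $F-\mathcal F_{11}$ by the same rule that gives $E$ from $F$. It is supported in $B$. By (\ref{F11}),
\begin{equation}
\int\tr|X|\,d^4x\le C\int\tr\psi\omega\psi^\dagger\,d^4x\le Cd^2n .
\end{equation}
Keeping only the first diagonal block gives $q_+(\mathcal A)\ge\mathfrak q(E-X)$. With (\ref{minus}) and (\ref{charge}), this becomes
\begin{equation}
n\le\frac1{32\pi^2}\int_B\tr\big(2EX-X^2\big)\,d^4x+C\lambda d^2n .
\end{equation}
Finally, $\tr(2E_sX-X^2)\le\tr E_s^2$ and $|\tr E_wX|\le\|E_w\|\tr|X|$. This proves (\ref{box}).

\section{The number of strongly coupled states}\label{count}

We need a CLR inequality whose constant does not depend on $N$. The following argument is Rumin's \cite{Rumin}, applied to eigenvalue counting as in \cite{Frank}.

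Suppose that $\mathcal K>1/2$ on a space of dimension $r$. Applying $G^{1/2}$ and orthonormalizing, we get spinors $\psi_1,\dots,\psi_r$ with $(\psi_a,H_0\psi_b)=\delta_{ab}$ and $(\psi_a,E\psi_a)\ge1/2$. Diagonalize $E(x)$ measurably, and let $z$ denote a point $x$ together with one of the eigenvectors at that point. Put $\varrho(z)=\sum_a|\psi_a(z)|^2$ and $P_t=1(H_0\le t)$.

Bessel's inequality and diamagnetism give
\begin{equation}
\sum_a|P_t\psi_a(z)|^2\le e\,\big(H_0^{-1}e^{-H_0/t}\big)(z,z)\le ct,\qquad c=\frac e{16\pi^2}.
\end{equation}
By the triangle inequality in $\mathbb C^r$,
\begin{equation}
r=\int_0^\infty\!dt\sum_a\|(1-P_t)\psi_a\|^2\ge\int\!dz\int_0^\infty\!dt\,\big(\sqrt\varrho-\sqrt{ct}\big)_+^2=\frac1{6c}\int\varrho^2\,dz .
\end{equation}
Hence $r/2\le\int E\varrho\,dz\le(32\pi^2q)^{1/2}(6cr)^{1/2}$. This gives $r\le48e\,q<131\,q$.

\section{Strong fields act through low modes}\label{slow}

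We prove (\ref{tau}). Put $g=\mu^{1/2}G^{3/2}$. Then $\|g\|\le1/\mu$, and $\|Vg\|_2^2\le\mathfrak q(V)$ by (\ref{d1}).

The potential $E_s$ is fixed throughout the window. Differentiating the spectral representation of $D_s$ gives
\begin{equation}
\mu\,\partial_\mu D_s=\tau-2\kappa,\qquad\kappa\equiv\|\Gamma^{1/2}E_sg\|_2^2 .
\end{equation}
Since $0\le D_s\le Cq$, it follows that $\langle\tau\rangle\le Cq/\ell_0+2\langle\kappa\rangle$.

Let $\Pi_\mu=1(H\le\mu/\delta)$, and let $J$ be multiplication by the projection $1(|E(x)|>\mu_1/\delta)$. We have $\Gamma\le\Pi_\mu+\delta$ and $E_v=JE_v$. Therefore
\begin{equation}
\kappa\le2q_i+2\delta q+2\|\Pi_\mu E_vg\|_2^2,\qquad
\|\Pi_\mu E_vg\|_2^2\le\sqrt q\;\|J\Pi_\mu E_vg\|_2 .
\end{equation}
It is thus enough to show that
\begin{equation}\label{goal}
\big\langle\|J\Pi_\mu E_vg\|_2^2\big\rangle\le C(\delta^2q+q_i).
\end{equation}

We first bound $J\Pi_\mu$. In this paragraph $\Gamma$, $\Gamma_0$ and $\gamma$ are evaluated at the parameter $h=\mu_1/\delta$. Then $\Pi_\mu\le16\,\Gamma^4$ and $\|\Gamma^2-\Gamma_0^2\|_2\le2\|\gamma\|_2$. Moreover $\mathfrak q(J)\le q/h^2$, so (\ref{d1}) gives $\|J\Gamma_0^2\|_2^2\le q/3$. With (\ref{crude}), we obtain
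\begin{equation}\label{JP}
\|J\Pi_\mu\|_2^2\le\|J\Pi_{\mu_1}\|_2^2\le Cq .
\end{equation}

Now substitute $E_v=H_0-H-E_w-E_i$ in (\ref{goal}). The last two terms obey
\begin{equation}
\|J\Pi_\mu E_wg\|_2^2\le C\delta^2q,\qquad\|J\Pi_\mu E_ig\|_2^2\le q_i .
\end{equation}
For the term with $H$, use $\int_{\delta\lambda}^\infty\lambda^2\mu^{-3}d\mu=1/(2\delta^2)$. Together with (\ref{JP}), this gives
\begin{equation}
\big\langle\|J\Pi_\mu Hg\|_2^2\big\rangle\le\frac{\|J\Pi_{\mu_1}\|_2^2}{2\delta^2\ell_0}\le C\delta^2q .
\end{equation}

For the term with $H_0$, note that $\|H_0g\|\le1$ and $\int_0^\infty(H_0g)^2\,d\mu/\mu\le1/2$. We use a block decomposition, as in the Rademacher-Menshov inequality. Divide the window into $M=\lceil\sqrt{\ell_0}\,\rceil$ parts of equal logarithmic length. Let $\Pi^{(0)}\le\dots\le\Pi^{(M)}$ be the values of $\Pi_\mu$ at the division points. In the part that begins at the $a$-th point, write $\Pi_\mu=\Pi^{(a)}+(\Pi_\mu-\Pi^{(a)})$. Then
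\begin{equation}
\int_{\mu_0}^{\mu_1}\|J\Pi_\mu H_0g\|_2^2\,\frac{d\mu}\mu\le
\sum_{a=0}^{M-1}\Big[\|J\Pi^{(a)}\|_2^2+\frac{2\ell_0}M\,\|J(\Pi^{(a+1)}-\Pi^{(a)})\|_2^2\Big].
\end{equation}
The increments of the projections are mutually orthogonal. By (\ref{JP}), the right side is at most $C\sqrt{\ell_0}\,q=C\ell_0\delta^2q$. This proves (\ref{goal}), and with it (\ref{tau}).

\end{document}
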